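\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\ip}{\mathbin{\lrcorner}}
\allowdisplaybreaks

\begin{document}
\title{Minimal sets of regular invariant amplitudes for the electromagnetic production of two mesons on the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many gauge-invariant matrices are needed to describe the reaction $\gamma_{\rm v}N\to\Phi_1\Phi_2B$ without kinematic singularities, and we construct sets of exactly that size. The recent decomposition of Priandika, Clymton, and Mart uses 16 matrices for 12 spin amplitudes, and its coefficients contain poles that belong to no propagator. We derive all relations among the gauge-invariant structures of the reaction. They lead to a set of 18 matrices, 12 for real photons, whose amplitudes are free of kinematic singularities for arbitrary complex momenta, and we prove that no smaller set has this property. In the physical region 13 matrices suffice, 9 for real photons, and these numbers are minimal as well. A nonredundant basis that is regular throughout the physical region therefore does not exist. We give a nonredundant basis of 12 (8) matrices whose only singularity in that region lies at forward and backward emission of the baryon. The current is also reduced to 13 regular Pauli amplitudes, which yield the response functions in closed form. As an example, we remove the spurious poles from a gauge-invariant pair of Born terms for $\gamma_{\rm v}p\to\pi^+\pi^0n$.
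\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Photo- and electroproduction of two pseudoscalar mesons give access to baryon resonances that decay through channels such as $\pi\Delta$ and $\rho N$. The reaction has eight spin amplitudes for real photons \cite{Roberts,Arenhovel} and twelve for virtual photons. To compare models, to count contact terms, or to write dispersion relations, one expands the current in gauge-invariant Dirac matrices with scalar coefficients, as has long been done for a single meson \cite{CGLN,Berends}. Such an expansion is most useful if the coefficients have only the singularities of the dynamics. It should also contain as few matrices as possible.

These two demands can conflict. Nonredundant regular amplitudes for two-body reactions of massive particles were constructed by Williams \cite{Williams} and Hepp \cite{Hepp}, whose methods rely on there being only three independent momenta. Hearn conjectured that such amplitudes do not exist for most reactions with an odd number of photons \cite{Hearn}. Indeed, two of the six usual amplitudes for pion electroproduction have a kinematic singularity \cite{Pasquini}. Bardeen and Tung \cite{BT} gave a general method for imposing gauge invariance, and Tarrach \cite{Tarrach} showed that redundant structures may have to be added to avoid spurious poles. L\"udtke, Procura, and Stoffer have applied this approach to five-particle amplitudes of pions and photons \cite{LPS}.

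For two mesons and a baryon line, Kang \textit{et al.} used 12 gauge-invariant matrices in photoproduction \cite{Kang}. Priandika, Clymton, and Mart recently developed a formalism with 16 matrices that covers virtual photons \cite{PCM}. They noted that four of these are redundant, but did not give the relations, and their Born amplitudes contain kinematic denominators. For the crossed reaction $e^+e^-\to\pi^+\pi^-\gamma$, Dave \textit{et al.} work with eight independent tensors. Their form factors contain the Gram determinant of the four independent momenta, which cancels only in the polarized amplitudes \cite{Dave}. To our knowledge, neither a regular decomposition of the two-meson current nor the smallest possible size of one has been established.

In this paper we settle both questions. The results are collected in Table~\ref{tab:count}. Each minimal number is attained by an explicit set and is matched by a lower bound that holds for every choice of matrices. The first step, which leads to 22 matrices, follows Refs.~\cite{BT,Tarrach}. Treating amplitudes as a module over the ring of invariants is familiar from the construction of operator bases \cite{HLMM}, and the algebraic tools are standard \cite{Eisenbud}. What is new is the complete list of relations for this reaction, their solution without kinematic denominators, and the lower bounds.

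\begin{table}[ht]
\caption{\label{tab:count} Numbers of matrices. The third row assumes $k^2\le0$ and a final baryon at least as heavy as the target. The entry 18 becomes 19 if the sum of the baryon masses equals the sum or the difference of the meson masses.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Virtual photon & Real photon\\ \hline
Independent spin amplitudes & 12 & 8\\
Matrices used in Ref.~\cite{PCM} & 16 & 12\\
Smallest set regular in the physical region & 13 & 9\\
Smallest set regular for all complex momenta & 18 & 12\\
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:formalism} contains the formalism: the gauge-invariant matrices and their relations, the two minimal sets, and the Pauli amplitudes and response functions. Section~\ref{sec:example} applies it to two-pion production, and Sec.~\ref{sec:summary} gives our conclusions. The Appendices derive the relations, prove that there are no others, and treat the exceptional masses.

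\section{Theoretical Formalism}
\label{sec:formalism}

\subsection{Kinematics}
\label{sec:kin}

We consider
\begin{equation}
\gamma_{\rm v}(k)+N(p_1)\to\Phi_1(q_1)+\Phi_2(q_2)+B(p_2),
\end{equation}
with two pseudoscalar mesons of masses $\mu_{1,2}>0$ and two $J^P=\frac12^+$ baryons of masses $m_{1,2}>0$. Parity is conserved. We introduce
\begin{gather}
P=\tfrac12(p_1+p_2),\qquad Q=\tfrac12(q_1+q_2),\qquad q=\tfrac12(q_1-q_2),\qquad D=\tfrac12(p_2-p_1)=\tfrac12k-Q,\\
m=\tfrac12(m_1+m_2),\qquad \delta=\tfrac12(m_2-m_1),\qquad \bar\mu^2=\tfrac12(\mu_1^2+\mu_2^2),\qquad \eta=\tfrac14(\mu_1^2-\mu_2^2).
\end{gather}
For any vector $a$ we write $k_a=k\cdot a$, so that $k_k=k^2$. We also set $x=P\cdot q$ and $y=D\cdot q$. The six invariants
\begin{equation}
z=(D^2,\,x,\,k_P,\,k_D,\,k_q,\,k^2)
\end{equation}
take arbitrary values for complex momenta. The other scalar products follow from
\begin{equation}
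\label{eq:kin}
P\cdot D=m\delta,\qquad P^2+D^2=m^2+\delta^2,\qquad y=\tfrac12k_q-\eta,\qquad q^2=\bar\mu^2-D^2+k_D-\tfrac14k^2 .
\end{equation}
It is convenient to define
\begin{equation}
\tau_+=m^2-D^2,\qquad \tau_-=\delta^2-D^2,\qquad \omega=\delta k_P-mk_D .
\end{equation}
The Gram determinant of $P$, $D$, and $k$ is then
\begin{equation}
\label{eq:G}
G=-\omega^2-\tau_-\left(k_D^2-k_P^2+\tau_+k^2\right).
\end{equation}
In the c.m. frame $G=\frac14s\,|\bm k|^2|\bm p_2|^2\sin^2\theta$, where $s=(p_1+k)^2$ and $\theta$ is the angle between $\bm k$ and $\bm Q$.

Two kinds of points will be important. We call $z$ \emph{soft} if $k_P=k_D=k_q=k^2=0$. Soft points are unphysical for the production reaction, but an expansion in the photon momentum is an expansion around them. We call a physical point \emph{collinear} if all c.m. three-momenta lie along the beam axis. Collinear points occur at every energy and include the threshold.

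\subsection{The Hadronic Current and Dirac Amplitudes}
\label{sec:current}

The amplitude is $\mathcal M=\epsilon_\mu J^\mu=\bar u(p_2)\,\Gamma\,u(p_1)$, with $\Gamma$ linear in $\epsilon$. The symbol $\simeq$ denotes equality between the two spinors. For real photons we impose $k^2=\epsilon\cdot k=0$.

A function of $z$ is called \emph{regular} if it is holomorphic near the point $z_0$ under consideration. A current is regular if $\Gamma$ is a finite sum of products of slashed vectors and scalar products, with regular coefficients. Terms with $\gamma_5$ or the Levi-Civita tensor are included, because parity allows these objects only in pairs, and a pair reduces to Dirac matrices and metric tensors. A set of regular conserved currents is \emph{complete} at $z_0$ if every regular conserved current is a combination of its members with regular amplitudes. This is the precise meaning of the absence of kinematic singularities. All statements in Secs.~\ref{sec:current}--\ref{sec:global} also hold with ``regular'' replaced by ``polynomial in $z$.''

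We write $a\wedge b\wedge\cdots$ for the antisymmetrized product of $\slashed a,\slashed b,\dots$, so that $a\wedge b=\frac12[\slashed a,\slashed b]$, and we omit the slash on a single factor. The contraction $a\ip$ is defined by $a\ip1=0$ and $a\ip(b\wedge X)=(a\cdot b)X-b\wedge(a\ip X)$. If $X$ has $n$ factors, then
\begin{equation}
\label{eq:clifford}
\slashed aX=a\wedge X+a\ip X,\qquad X\slashed a=(-1)^n(a\wedge X-a\ip X).
\end{equation}
Adding and subtracting the Dirac equations of the two baryons gives
\begin{equation}
\label{eq:dirac}
\begin{aligned}
P\wedge X&\simeq mX-D\ip X,& D\wedge X&\simeq\delta X-P\ip X &&(n\text{ even}),\\
P\wedge X&\simeq\delta X-D\ip X,& D\wedge X&\simeq mX-P\ip X &&(n\text{ odd}).
\end{aligned}
\end{equation}
These rules remove $P$ and $D$ from every wedge product without any division. Hence each regular current is a regular combination of the 20 elementary structures
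\begin{equation}
\label{eq:elementary}
(\epsilon\cdot a)\,X,\qquad \epsilon\wedge X,\qquad a\in\{P,D,q,k\},\qquad X\in\{1,\;k,\;q,\;k\wedge q\}.
\end{equation}
For real photons $a=k$ is absent, and 16 structures remain.

When $P,D,q,k$ are linearly independent, their slashed versions generate all Dirac matrices. The four $2\times2$ spin matrices $\bar uXu$ of Eq.~\eqref{eq:elementary} then span all spin matrices, and are therefore linearly independent.

The conserved currents are built from
\begin{equation}
F=\epsilon\wedge k,\qquad V_a=a\ip F=(\epsilon\cdot a)\slashed k-k_a\slashed\epsilon,\qquad S_{ab}=b\ip V_a=(\epsilon\cdot a)k_b-(\epsilon\cdot b)k_a .
\end{equation}
A prime denotes the wedge product with $q$, so that $F'=F\wedge q$, $V_a'=V_a\wedge q$, and $S_{ab}'=S_{ab}\slashed q$. A general regular current has the form
\begin{equation}
\Gamma=\sum_a(\epsilon\cdot a)(\alpha_a+\beta_a\slashed k)+\gamma\slashed\epsilon+\zeta F+(\text{a term of the same form})\wedge q .
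\end{equation}
By the independence just noted, $\mathcal M$ vanishes for $\epsilon\to k$ if and only if
\begin{equation}
\sum_a\alpha_ak_a=0,\qquad \gamma=-\sum_a\beta_ak_a,
\end{equation}
and likewise for the primed part. The second condition produces $\sum_a\beta_aV_a$.

To solve the first condition we use the exactness of the Koszul complex of the independent variables $k_a$ (Chap.~17 of Ref.~\cite{Eisenbud}). For regular functions it states the following.
\begin{itemize}
\item[(K1)] If $\sum_a\alpha_ak_a=0$, then $\alpha_a=\sum_b\alpha_{ab}k_b$ with regular antisymmetric $\alpha_{ab}$.
\item[(K2)] If $\alpha_{ab}$ is antisymmetric and $\sum_b\alpha_{ab}k_b=0$, then $\alpha_{ab}=\sum_c\alpha_{abc}k_c$ with regular, totally antisymmetric $\alpha_{abc}$.
\end{itemize}
By (K1), $\sum_a\alpha_a\,\epsilon\cdot a=\sum_{a<b}\alpha_{ab}S_{ab}$. The 22 matrices
\begin{equation}
\label{eq:22}
F,\quad V_a,\quad S_{ab},\quad F',\quad V_a',\quad S_{ab}',\qquad a,b\in\{P,D,q,k\},
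\end{equation}
are thus complete at every point. Since they are linear in their indices, $D$ may be exchanged for $Q$. For real photons $V_k=S_{ka}=0$, which leaves 14 matrices.

In this notation the matrices of Ref.~\cite{PCM} read
\begin{equation}
\label{eq:M}
\begin{aligned}
M_1&=F,& M_2&=S_{QP},& M_3&=S_{qP},& M_4&=V_P,\\
M_5&=V_Q,& M_6&=V_q,& M_7&=F'-V_q,& M_8&=S'_{QP},\\
M_9&=S'_{qP},& M_{10}&=V_P'+S_{Pq},& M_{11}&=V_Q'+S_{Qq},& M_{12}&=V_q',\\
M_{13}&=\tfrac12V_k,& M_{14}&=S_{kP},& M_{15}&=\tfrac12(V_k'+S_{kq}),& M_{16}&=S'_{kP}.
\end{aligned}
\end{equation}
The first twelve coincide with those of Ref.~\cite{Kang} up to signs and ordering.

\subsection{Relations among the Gauge-Invariant Matrices}
\label{sec:relations}

The matrices in Eq.~\eqref{eq:22} obey two types of relations. The first type, due to Tarrach \cite{Tarrach}, consists of the eight identities
\begin{equation}
\label{eq:C}
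C_{abc}=k_aS_{bc}+k_bS_{ca}+k_cS_{ab}=0,\qquad C'_{abc}=C_{abc}\,\slashed q=0 .
\end{equation}
The second type expresses the linear dependence of five vectors in four dimensions,
\begin{equation}
E=P\wedge D\wedge\epsilon\wedge k\wedge q=P\wedge D\wedge F'=0 .
\end{equation}
To write these relations compactly, we define the successive contractions of $F'$,
\begin{equation}
\label{eq:UZY}
\begin{aligned}
U_a&=a\ip F'=V_a'+(a\cdot q)F,\\
Z_{ab}&=b\ip U_a=S_{ab}'+(a\cdot q)V_b-(b\cdot q)V_a,\\
Y_{abc}&=c\ip Z_{ab}=(a\cdot q)S_{bc}+(b\cdot q)S_{ca}+(c\cdot q)S_{ab}.
\end{aligned}
\end{equation}
In Appendix~\ref{app:derive} we reduce $E$, $q\ip E$, $k\ip E$, and $k\ip(q\ip E)$ by means of Eq.~\eqref{eq:dirac}. The result is $R_i\simeq0$ for $i=1,\dots,4$, where
\begin{align}
R_1={}&\tau_+F'-mU_P+\delta U_D+Z_{PD},\label{eq:R1}\\
R_2={}&(mx-\delta y)F'-xU_P+yU_D+\tau_-U_q-\delta Z_{qP}+mZ_{qD}+Y_{qPD},\label{eq:R2}\\
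R_3={}&(mk_P-\delta k_D)F'-k_PU_P+k_DU_D+\tau_-U_k-\delta Z_{kP}+mZ_{kD}+Y_{kPD},\label{eq:R3}\\
R_4={}&(xk_D-yk_P)F'+(my-\delta x)U_k+\omega U_q+xZ_{kP}-yZ_{kD}\nonumber\\
&-k_PZ_{qP}+k_DZ_{qD}+\tau_+Z_{qk}-mY_{qkP}+\delta Y_{qkD}.\label{eq:R4}
\end{align}
This list is exhaustive. Appendix~\ref{app:complete} proves that \emph{every relation with regular coefficients among the matrices in Eq.~\eqref{eq:22} is a regular combination of the $R_i$, $C_{abc}$, and $C'_{abc}$}, for virtual as well as real photons. These expressions therefore describe the entire ambiguity of the Dirac amplitudes.

\subsection{The Minimal Set for Arbitrary Momenta}
\label{sec:global}

Assume that the constant
\begin{equation}
\label{eq:lambda}
\lambda_0=\eta^2+m^2(m^2-\bar\mu^2)=\tfrac1{16}\left[(m_1+m_2)^2-(\mu_1+\mu_2)^2\right]\left[(m_1+m_2)^2-(\mu_1-\mu_2)^2\right]
\end{equation}
does not vanish. This holds for all channels with pions, kaons, and $\eta$ mesons. We show that the following 18 matrices are complete at every point:
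\begin{equation}
\label{eq:T}
\begin{aligned}
T_1&=F,& T_2&=V_P,& T_3&=V_Q,& T_4&=V_q,& T_5&=S_{PQ},& T_6&=S_{Pq},\\
T_7&=S_{Qq},& T_8&=F',& T_9&=V_Q',& T_{10}&=V_q',& T_{11}&=S'_{PQ},& T_{12}&=S'_{Pq},\\
T_{13}&=V_k,& T_{14}&=V_k',& T_{15}&=S_{kQ},& T_{16}&=S_{kq},& T_{17}&=S'_{kP},& T_{18}&=S'_{kq}+mS_{kP}.
\end{aligned}
\end{equation}
The last six are zero for real photons.

Together with
\begin{equation}
w_1=V_P',\qquad w_2=S'_{qD},\qquad w_3=S'_{kD},\qquad w_4=S_{kP},
\end{equation}
the $T_i$ are related to the 22 matrices by a constant invertible transformation. It thus suffices to eliminate the $w_i$. Let $\equiv$ denote equality up to polynomial multiples of the $T_i$. Using $D=\frac12k-Q$ and Eq.~\eqref{eq:kin}, we find $S_{PD}\equiv-\frac12w_4$ and
\begin{equation}
\begin{gathered}
U_P\equiv w_1,\qquad Z_{qD}\equiv w_2,\qquad Z_{kD}\equiv w_3,\qquad Z_{qk}\equiv mw_4,\\
Y_{qPD}\equiv-\tfrac12q^2w_4,\qquad Y_{kPD}\equiv-\eta w_4,\qquad Y_{qkP}\equiv q^2w_4 .
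\end{gathered}
\end{equation}
All other structures in Eqs.~\eqref{eq:R1}--\eqref{eq:R4} are $\equiv0$. Therefore
\begin{equation}
\label{eq:mod}
\begin{aligned}
R_1&\equiv-mw_1,& R_4&\equiv k_Dw_2-yw_3+m(\tau_+-q^2)w_4,\\
R_2&\equiv-xw_1+mw_2-\tfrac12q^2w_4,& C'_{qkD}&\equiv-k^2w_2+k_qw_3+mk_Dw_4,\\
R_3&\equiv-k_Pw_1+mw_3-\eta w_4,& C_{kPQ}&\equiv k_Qw_4 .
\end{aligned}
\end{equation}
The relations on the left determine $w_1$, $w_2$, and $w_3$ in terms of $w_4$ and the $T_i$, with the mass $m$ as the only denominator. Solving $R_4$ for $w_4$ would introduce a kinematic pole. This is avoided by combining the two types of relations into
\begin{equation}
\label{eq:Rstar}
R_*=mR_4+k_QR_2-\eta R_3+\frac{\eta k_P-xk_Q}{m}R_1+\frac m2C'_{qkD}+\frac{q^2-m^2}{2}C_{kPQ}.
\end{equation}
Here $w_1$ cancels directly, $w_2$ cancels because $k_D+k_Q=\frac12k^2$, and $w_3$ cancels because $y+\eta=\frac12k_q$. Since $\tau_+-q^2=m^2-\bar\mu^2+\frac14k^2-k_D$, the coefficient of $w_4$ is
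\begin{equation}
m^2(\tau_+-q^2)+\eta^2+\tfrac12m^2(k_D-k_Q)=\lambda_0 .
\end{equation}
All dependence on the momenta has dropped out, and $R_*\equiv\lambda_0w_4$.

The relations $R_*$, $R_1$, $R_2$, $R_3$ now express $w_4$, $w_1$, $w_2$, $w_3$, in this order, through the $T_i$ with polynomial coefficients. Every regular conserved current can therefore be written as
\begin{equation}
\label{eq:main}
\mathcal M=\bar u(p_2)\sum_{i=1}^{18}T_i\,\mathcal A_i\;u(p_1)
\end{equation}
with regular amplitudes $\mathcal A_i$. For real photons $w_3=w_4=0$. Only $R_1$ and $R_2$ are then needed, and $T_1,\dots,T_{12}$ are complete for all masses. The remaining ambiguity of the $\mathcal A_i$ is found by making the same substitutions in Eq.~\eqref{eq:C} and, for real photons, in $R_3$ and $R_4$. Each $T_i$ is even or odd under $q\to-q$, so that Bose symmetry can be imposed term by term.

It remains to show that no smaller set exists. We use an elementary form of Nakayama's lemma. Suppose that a linear map $\phi$ sends the regular conserved currents onto an $n$-dimensional space, and that
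\begin{equation}
\label{eq:nak}
\phi(gJ)=g(z_0)\,\phi(J)
\end{equation}
for every regular function $g$. The images of a complete set must span that space. A set that is complete at $z_0$ thus has at least $n$ members.

Take $z_0$ to be soft. Expand a current in the 22 matrices and evaluate the coefficients at $z_0$. The coefficients of all $C_{abc}$ and $C'_{abc}$ vanish there. By Sec.~\ref{sec:relations}, the resulting vector in $\mathbb C^{22}$ is unique up to the four vectors $R_i(z_0)$. This defines a map obeying Eq.~\eqref{eq:nak} onto a space of dimension at least $22-4=18$.

For real photons we have $U_k=k_qF$, $Z_{ka}=k_qV_a$, and $Y_{kab}=k_qS_{ab}$. All coefficients of $R_3$ and $R_4$ then vanish at $z_0$ as well, and the dimension is at least $14-2=12$. Hence \emph{the minimal size of an everywhere complete set is 18 for virtual photons and 12 for real photons}. In particular, no 16 matrices can be complete for electroproduction. The case $\lambda_0=0$ is treated in Appendix~\ref{app:exceptional}.

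\subsection{The Dirac Amplitudes in the Physical Region}
\label{sec:physical}

Fewer matrices are needed if only physical momenta are of interest. Let $k^2\le0$ and $m_2\ge m_1$, as is the case for a proton target. We first show that
\begin{equation}
\label{eq:positive}
k_P>0,\qquad \omega\ge mQ^2>0 .
\end{equation}
We have $2D\cdot p_1\ge m_1(m_2-m_1)\ge0$. A timelike $D$ would therefore point to the future, and $k=2(D+Q)$ would be timelike. Thus $D^2\le0$, and $Q^2=\frac14k^2-k_D+D^2$ gives $k_D\le-Q^2$. Moreover, $k_P=2m\delta+2Q\cdot P>0$. Equation~\eqref{eq:positive} follows.

We may consequently divide by $k_P$ and $\omega$. Equation~\eqref{eq:C} gives
\begin{equation}
\label{eq:SP}
S_{ab}=\frac{k_bS_{aP}-k_aS_{bP}}{k_P},
\end{equation}
together with its primed version. This reduces the 22 matrices to the 16 of Eq.~\eqref{eq:M}. Next, we write
\begin{equation}
R_1=-mU_P+\delta U_D+X_1,\qquad R_3=-k_PU_P+k_DU_D+X_3,\qquad R_4=\omega U_q+X_4 .
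\end{equation}
The remainders $X_i$ can be read from Eqs.~\eqref{eq:R1}, \eqref{eq:R3}, and \eqref{eq:R4}, and contain none of $V_P'$, $V_D'$, $V_q'$. Solving these three relations, we obtain
\begin{equation}
\label{eq:Usol}
U_P\simeq\frac{\delta X_3-k_DX_1}{\omega},\qquad U_D\simeq\frac{mX_3-k_PX_1}{\omega},\qquad U_q\simeq-\frac{X_4}{\omega}.
\end{equation}
This eliminates $M_{10}$, $M_{11}$, and $M_{12}$. \emph{The 13 matrices $M_1,\dots,M_9$, $M_{13},\dots,M_{16}$ are thus complete at every physical point, and $M_1,\dots,M_9$ are complete there for real photons.} For $m_2<m_1$ the same holds wherever $k_P\,\omega\neq0$. The reduction is purely algebraic, so it applies equally to amplitudes with cuts.

One relation is left, namely $R_2$ with Eqs.~\eqref{eq:SP} and \eqref{eq:Usol} inserted. The matrix $M_9=S'_{qP}$ enters it only through $Z_{qP}$, $Z_{qD}$, and $Z_{qk}$. Its coefficient is
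\begin{equation}
-\frac{\omega}{k_P}-\frac{\tau_-}{\omega}\,\frac{k_D^2-k_P^2+\tau_+k^2}{k_P}=\frac{G}{\omega k_P}.
\end{equation}
Wherever $G\ne0$ we can also eliminate $M_9$, which gives
\begin{equation}
\label{eq:twelve}
\mathcal M=\bar u(p_2)\Biggl(\sum_{i=1}^{8}M_i\,\hat A_i+\sum_{i=13}^{16}M_i\,\hat A_i\Biggr)u(p_1).
\end{equation}
The number of terms, 12 or 8, now equals the number of spin amplitudes, so the functions $\hat A_i$ are unique. In the physical region their only kinematic singularity is at most a simple pole in $G\propto\sin^2\theta$. The Gram determinant of all four momenta does not appear. We show next that no choice of 12 (8) matrices is free of singularities.

\subsection{The Pauli Amplitudes and the Cross Section}
\label{sec:pauli}

We work in the c.m. frame with $\bm k$ along the third axis. Let $\bm r_1$, $\bm r_2$, and $\bm e$ be the transverse parts of $\bm q_1$, $\bm q_2$, and $\bm\epsilon$. For a transverse vector we write $v_\pm=v_x\pm iv_y$ and $\tilde v=\bm\sigma\cdot\bm v$. A conserved current depends on $\epsilon$ only through $\bm e$ and $e_L=\epsilon^0-k^0\epsilon^3/|\bm k|$, and $e_L=0$ for real photons. With $\xi=r_{1x}r_{2y}-r_{1y}r_{2x}$ and $\Sigma=\frac12[\tilde r_1,\tilde r_2]=i\xi\sigma_3$, we define the 13 operators
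\begin{equation}
\label{eq:L}
\begin{gathered}
L_1=\tilde e\sigma_3,\qquad L_2=\tilde e\sigma_3\Sigma,\qquad L_{3,4}=\tilde e\,\tilde r_{1,2},\qquad L_{5,6}=\tilde r_{1,2}\,\tilde e,\\
L_7=\tilde r_1\tilde e\,\tilde r_1\sigma_3,\qquad L_8=\tilde r_1\tilde e\,\tilde r_2\sigma_3,\qquad L_9=\tilde r_2\tilde e\,\tilde r_2\sigma_3,\\
L_{10}=e_L,\qquad L_{11}=e_L\Sigma,\qquad L_{12,13}=e_L\,\tilde r_{1,2}\,\sigma_3 .
\end{gathered}
\end{equation}
The Pauli amplitudes $\mathcal F_j$ are introduced by
\begin{equation}
\label{eq:pauli}
\mathcal M=\mathcal N\chi_2^\dagger\sum_{j=1}^{13}L_j\mathcal F_j\,\chi_1,\qquad \mathcal N^2=(E_1+m_1)(E_2+m_2),
\end{equation}
where $E_i$ and $\chi_i$ are the energies and Pauli spinors of the baryons. Multiplying out, we find
\begin{equation}
\label{eq:matrix}
\sum_jL_j\mathcal F_j=\begin{pmatrix}e_-h_2+e_+h_3+e_Lh_5&\;-(e_-\bar h_1+e_+\bar h_4+e_L\bar h_6)\\ e_+h_1+e_-h_4+e_Lh_6&\;e_+\bar h_2+e_-\bar h_3+e_L\bar h_5\end{pmatrix},
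\end{equation}
with
\begin{equation}
\label{eq:h}
\begin{aligned}
h_1&=\mathcal F_1+i\xi\mathcal F_2,& h_2&=\mathcal F_3r_{1+}+\mathcal F_4r_{2+},\\
h_3&=\mathcal F_5r_{1-}+\mathcal F_6r_{2-},& h_4&=\mathcal F_7r_{1+}^2+\mathcal F_8r_{1+}r_{2+}+\mathcal F_9r_{2+}^2,\\
h_5&=\mathcal F_{10}+i\xi\mathcal F_{11},& h_6&=\mathcal F_{12}r_{1+}+\mathcal F_{13}r_{2+}.
\end{aligned}
\end{equation}
The bar denotes the reflection $r_{j+}\leftrightarrow r_{j-}$, $\xi\to-\xi$, and leaves the $\mathcal F_j$ unchanged.

Every regular conserved current takes this form with regular $\mathcal F_j$ at all physical points. To see this, note that $s>0$ and $|\bm k|>0$, so all energies, all longitudinal momenta, and $\bm r_i\cdot\bm r_j$ are regular functions of $z$. After the explicit spinors are inserted, the entries of $\mathcal M/\mathcal N$ are polynomials in $r_{j\pm}$ with regular coefficients. Reflection symmetry fixes the second column of Eq.~\eqref{eq:matrix} in terms of the first. Rotational symmetry fixes the excess of factors $r_+$ over factors $r_-$ in $h_1,\dots,h_6$ to be $0,1,-1,2,0,1$, respectively. Such factors are the usual consequence of angular-momentum conservation for helicity amplitudes \cite{Wang}. The identities
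\begin{equation}
r_{1\pm}r_{2\mp}=\bm r_1\!\cdot\bm r_2\mp i\xi,\qquad i\xi r_{1+}=\bm r_1^2\,r_{2+}-\bm r_1\!\cdot\bm r_2\;r_{1+},\qquad i\xi r_{2+}=\bm r_1\!\cdot\bm r_2\;r_{2+}-\bm r_2^2\,r_{1+},
\end{equation}
their reflections, and $\xi^2=\bm r_1^2\bm r_2^2-(\bm r_1\cdot\bm r_2)^2$ then reduce every such polynomial to Eq.~\eqref{eq:h}.

Conversely, each $L_j$ defines a regular conserved current. Let $\Pi=\frac12[1+(\slashed p_1+\slashed k)/\sqrt s\,]$. For vectors that are purely spatial in the c.m. frame,
\begin{equation}
\bar u(p_2)\,\Pi\,\slashed a_1\cdots\slashed a_{2n}\,u(p_1)=(-1)^n\mathcal N\chi_2^\dagger(\bm\sigma\cdot\bm a_1)\cdots(\bm\sigma\cdot\bm a_{2n})\chi_1 .
\end{equation}
The vectors $\hat{\bm k}$, $\bm r_j$, $\bm e$ and the scalar $e_L$ are built from $\epsilon$ and the momenta with regular coefficients. Both $\bm e$ and $e_L$ vanish for $\epsilon=k$.

Now let $z_0$ be collinear. We vary $\bm r_1$ and $\bm r_2$ around zero at fixed $k^2$ and fixed longitudinal meson momenta, and let $s$ follow from energy conservation. The invariants then depend analytically on the products $\bm r_i\cdot\bm r_j$, so that $\mathcal F_j=\mathcal F_j(z_0)+O(\bm r_i\cdot\bm r_j)$. The 13 numbers $\mathcal F_j(z_0)$ are therefore the leading Taylor coefficients of the $h_n$, together with the antisymmetric second-order coefficients of $h_1$ and $h_5$. They are uniquely fixed by the current. The map from a current to these numbers obeys Eq.~\eqref{eq:nak}, and it is onto because the $L_j$ are themselves regular conserved currents. Hence \emph{every set that is complete at a collinear point has at least 13 members, or 9 for real photons}. The sets of Sec.~\ref{sec:physical} are minimal.

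The obstruction lies in $h_4$. A transfer of two units of angular momentum along the beam needs the three monomials $r_{1+}^2$, $r_{1+}r_{2+}$, and $r_{2+}^2$, although it corresponds to only two spin amplitudes, $h_4$ and $\bar h_4$. The relation among the corresponding operators is
\begin{equation}
\bm r_2^2\,L_7-2\,\bm r_1\!\cdot\bm r_2\;L_8+\bm r_1^2\,L_9=0,
\end{equation}
and all of its coefficients vanish at collinear points.

The unpolarized cross section is a combination of four spin sums \cite{PCM}. With $\mathcal M=\epsilon^0J^0-\bm\epsilon\cdot\bm J$ and $J^3=k^0J^0/|\bm k|$, Eq.~\eqref{eq:matrix} gives
\begin{align}
\tfrac14\sum\left(|J_x|^2+|J_y|^2\right)&=\tfrac12\mathcal N^2\left(|h_1|^2+|h_2|^2+|h_3|^2+|h_4|^2\right)+(h\to\bar h),\\
\tfrac12\sum|J^0|^2&=\tfrac12\mathcal N^2\left(|h_5|^2+|h_6|^2\right)+(h\to\bar h),\\
\tfrac14\sum\left(|J_x|^2-|J_y|^2\right)&=\mathcal N^2\,{\rm Re}\left(h_1^*h_4+h_2^*h_3\right)+(h\to\bar h),\\
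\tfrac12\sum{\rm Re}\left(J_x^*J^0\right)&=-\tfrac12\mathcal N^2\,{\rm Re}\left[(h_2+h_3)^*h_5+(h_1+h_4)^*h_6\right]+(h\to\bar h).
\end{align}
With the $x$ axis in the electron plane, these are proportional to the T, L, TT, and TL response functions. Target and recoil polarizations follow by inserting the baryon density matrices on the two sides of Eq.~\eqref{eq:matrix}.

\section{Example: Production of Two Pions on the Proton}
\label{sec:example}

In this section we take $m_1=m_2=m$, so that $\delta=0$ and $\tau_-=-D^2$.

\subsection{A Contact Term}

For real photons, Eq.~\eqref{eq:M} shows that $T_1,\dots,T_{12}$ are equivalent to $M_1,\dots,M_9$, $M_{11}$, $M_{12}$, and $S_{Qq}$. For $\delta=0$, the relation $R_1$ expresses $M_{10}$ through the other $M_i$ with polynomial coefficients. The twelve matrices of Refs.~\cite{Kang,PCM} thus amount to eleven, which is below the bound of Sec.~\ref{sec:global}.

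The missing structure is $S_{Qq}$. It is generated by the local interaction $F^{\mu\nu}\partial_\mu\Phi_1\partial_\nu\Phi_2\,\bar BN$, and every representation of it by $M_1,\dots,M_{12}$ is singular at the soft points. Replacing $M_{10}$ by $S_{Qq}$ repairs the set without enlarging it.\footnote{For $\delta\neq0$, $R_1$ can be solved for $S_{Qq}$. The matrices $M_1,\dots,M_{12}$ are then complete for real photons, but their amplitudes contain $1/(m_2-m_1)$.}

\subsection{$\gamma_{\rm v}p\to\pi^+\pi^0n$}

A conserved tree amplitude becomes a polynomial current when it is multiplied by its propagator denominators. By Eq.~\eqref{eq:main}, its amplitudes $\mathcal A_i$ can therefore be chosen with no poles other than those of the propagators.

As an illustration, consider the two Born diagrams with pseudoscalar coupling in which the $\pi^+(q_1)$ is emitted before the $\pi^0(q_2)$, and the photon couples to the charge of the initial proton or of the $\pi^+$ \cite{PCM}. Apart from coupling constants, their sum is
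\begin{equation}
\Gamma=\frac{\slashed q_2}{d_2}\left[\frac{(\slashed p_1+\slashed k+m)\slashed\epsilon}{d_s}+\frac{n_2\cdot\epsilon}{d_t}\right].
\end{equation}
Here $n_1=2p_1+k=2(P+Q)$ and $n_2=2q_1-k$, and the denominators are
\begin{equation}
d_2=(p_2+q_2)^2-m^2,\qquad d_s=s-m^2=k\cdot n_1,\qquad d_t=(q_1-k)^2-\mu_1^2=-k\cdot n_2 .
\end{equation}
Acting on $u(p_1)$, the bracket equals $-S_{n_1n_2}/(d_sd_t)-F/d_s$. Equation~\eqref{eq:dirac} gives $\slashed q_2\simeq\frac12\slashed k-\slashed q$ and $\slashed q_2F\simeq V_P+V_Q-V_q-F'$. Using also $S_{ab}\slashed k=k_bV_a-k_aV_b$, we obtain
\begin{equation}
\label{eq:born}
d_2\Gamma\simeq\frac{F'+V_q}{d_s}+\frac{V_Q+V_q-\frac12V_k}{d_t}+\frac{4\left(S'_{PQ}+S'_{Pq}+S'_{Qq}\right)+2\left(S'_{kP}+S'_{kQ}\right)}{d_sd_t}.
\end{equation}
Only $S'_{Qq}$ and $S'_{kQ}$ are not among the $T_i$. They are removed by $R_1$, $R_2$, and $R_3$, which for $\delta=0$ combine to
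\begin{equation}
mZ_{aD}\simeq\frac{a\cdot P}{m}\left(\tau_-F'+Z_{PD}\right)-(a\cdot D)\,U_D-\tau_-U_a-Y_{aPD},\qquad a=q,k .
\end{equation}
For virtual photons the resulting multiple of $S_{kP}$ is removed by Eq.~\eqref{eq:Rstar}. The only momentum-dependent denominators of the $\mathcal A_i$ are thus $d_2$, $d_s$, and $d_t$.

If Eq.~\eqref{eq:SP} is used instead, the coefficients of $M_8$ and $M_{16}$ become
\begin{equation}
A_8=-\frac{2(d_s+d_t)}{k_P\,d_sd_td_2},\qquad A_{16}=\frac{1}{k_P\,d_td_2}.
\end{equation}
These agree with the contributions of the two diagrams given in Ref.~\cite{PCM}, once a common factor $q_2\cdot k$ is cancelled there. The pole at $P\cdot k=0$ in these amplitudes is therefore an artifact of the basis.

\section{Summary and Conclusion}
\label{sec:summary}

We have determined the regular gauge-invariant decompositions of smallest size for $\gamma_{\rm v}N\to\Phi_1\Phi_2B$. The conserved currents are spanned by 22 matrices, and all relations among them follow from Eqs.~\eqref{eq:C} and \eqref{eq:R1}--\eqref{eq:R4}.

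Three conclusions follow. (i) For arbitrary complex momenta, the 18 matrices of Eq.~\eqref{eq:T}, or 12 for real photons, have amplitudes without kinematic singularities. The behavior at the soft points excludes any smaller set. (ii) In the physical region, three of the matrices of Ref.~\cite{PCM} can be dropped without creating a singularity. The remaining 13, or 9 for real photons, are minimal because of the collinear points. (iii) Dropping one more matrix gives the unique amplitudes of Eq.~\eqref{eq:twelve}, at the cost of a pole at $\sin\theta=0$. No nonredundant basis is regular throughout the physical region.

The first set is suited to low-energy expansions and dispersive analyses, while the second and the 13 Pauli amplitudes are suited to fits of data. A dispersive treatment will also require the high-energy behavior of the $\mathcal A_i$ and a prescription that fixes their remaining ambiguity, which we have not studied.

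\appendix

\section{Derivation of the four-dimensional relations}
\label{app:derive}

Let $X$ have an even number of factors. Applying Eq.~\eqref{eq:dirac} to the odd product $D\wedge X$ gives
\begin{equation}
P\wedge D\wedge X\simeq\delta\,D\wedge X-D^2X+D\wedge(D\ip X).
\end{equation}
A second application yields the first line below. The second line follows by exchanging $m$ and $\delta$:
\begin{equation}
\label{eq:PD}
\begin{aligned}
P\wedge D\wedge X&\simeq\tau_-X-\delta\,P\ip X+m\,D\ip X-P\ip(D\ip X)&&(\text{even}),\\
P\wedge D\wedge X&\simeq\tau_+X-m\,P\ip X+\delta\,D\ip X-P\ip(D\ip X)&&(\text{odd}).
\end{aligned}
\end{equation}
The structures $F'$ and $Z_{ab}$ are odd, $U_a$ is even, and $Z$ and $Y$ are antisymmetric in their indices. Setting $X=F'$ gives $E\simeq R_1$.

For any vector $a$,
\begin{align}
a\ip E&=(a\cdot P)\,D\wedge F'-(a\cdot D)\,P\wedge F'+P\wedge D\wedge U_a\nonumber\\
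&\simeq(a\cdot P)(mF'-U_P)-(a\cdot D)(\delta F'-U_D)+\tau_-U_a-\delta Z_{aP}+mZ_{aD}+Y_{aPD}.
\end{align}
This is $R_2$ for $a=q$ and $R_3$ for $a=k$. As a check, it reduces to $mR_1$ for $a=P$ and to $\delta R_1$ for $a=D$, as Eq.~\eqref{eq:dirac} requires.

Finally,
\begin{equation}
k\ip(q\ip E)=(xk_D-yk_P)F'-(xD-yP)\wedge U_k+(k_PD-k_DP)\wedge U_q+P\wedge D\wedge Z_{qk}.
\end{equation}
Inserting $D\wedge U_a\simeq\delta U_a-Z_{aP}$, $P\wedge U_a\simeq mU_a-Z_{aD}$, and Eq.~\eqref{eq:PD} gives $R_4$.

\section{Completeness of the relations}
\label{app:complete}

We first consider relations among the elementary structures of Eq.~\eqref{eq:elementary}. At a generic point, the 16 structures $(\epsilon\cdot a)X$ are linearly independent by Sec.~\ref{sec:current}. The relations therefore form a space of dimension at most four. The same is true for real photons, where 12 of the 16 structures are independent.

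Expand the $R_i$ in the elementary structures. We need two $4\times4$ minors of the coefficient matrix, neither of which involves $\epsilon\cdot k$. The columns $(\epsilon\cdot P)\,k\wedge q$, $(\epsilon\cdot D)\,k\wedge q$, $(\epsilon\cdot q)\,k\wedge q$, $(\epsilon\cdot q)\slashed q$ and the rows $R_1,R_3,R_2,R_4$ give
\begin{equation}
\Delta_1=\det\begin{pmatrix}-m&\delta&0&0\\-k_P&k_D&0&0\\-x&y&\tau_-&-\omega\\0&0&\omega&k_D^2-k_P^2+\tau_+k^2\end{pmatrix}=-\omega G .
\end{equation}
The $R_i$ are thus generically independent. Any regular relation is then of the form $\sum_i\rho_iR_i$, with $\rho_i$ a quotient of regular functions.

Let $\Delta_2$ be the minor with columns $(\epsilon\cdot P)\,k\wedge q$, $(\epsilon\cdot D)\slashed q$, $(\epsilon\cdot D)\slashed k$, $\epsilon\cdot P$ and rows $R_1,R_2,R_3,R_4$. On the subspace $\mathcal S$ defined by $k_P=k_D=k^2=0$, it equals
\begin{equation}
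\Delta_2\big|_{\mathcal S}=\det\begin{pmatrix}-m&0&x&0\\-x&-mk_q&mq^2&-yk_q\\0&0&mk_q&0\\0&0&-yk_q&-mk_q^2\end{pmatrix}=-m^4k_q^4 .
\end{equation}

Every nonconstant factor of $\Delta_1$ vanishes identically on $\mathcal S$. This is evident for $\omega$. The polynomial $G$ is homogeneous if $k_P,k_D,k^2$ have weights $1,1,2$ and $D^2$ has weight zero, and hence so are its factors. A factor of positive weight vanishes on $\mathcal S$. A factor of weight zero divides the coefficients $-D^2$ and $-P^2$ of $k_P^2$ and $k_D^2$, and is constant because $P^2+D^2=m^2+\delta^2\ne0$.

Since $\Delta_2$ does not vanish identically on $\mathcal S$, the two minors have no common factor. This remains true when $k^2=0$ is imposed from the start. Their common zeros thus have codimension at least two, so they have no common factor as local holomorphic functions either. By Cramer's rule, both $\rho_i\Delta_1$ and $\rho_i\Delta_2$ are regular. Unique factorization then shows that $\rho_i$ is regular.

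Now take a regular relation among the matrices of Eq.~\eqref{eq:22}. After subtracting $\sum_i\rho_iR_i$, we may assume that all of its coefficients in the elementary structures vanish. The structure $\epsilon\wedge k$ occurs only in $F$, and $(\epsilon\cdot a)\slashed k$ only in $V_a$. These matrices are therefore absent, and so are their primed partners. What remains is $\sum_{a<b}\alpha_{ab}S_{ab}$ with $\sum_b\alpha_{ab}k_b=0$, together with a primed expression of the same kind. By (K2), these are regular combinations of the $C_{abc}$ and $C'_{abc}$. This completes the proof.

\section{Exceptional masses}
\label{app:exceptional}

For any masses, Eq.~\eqref{eq:mod} shows that the 19 matrices $T_1,\dots,T_{18}$, $S_{kP}$ are complete. Consider the soft point with $\tau_+=0$ and $mx=\delta y$. There $y=-\eta$, $q^2=\bar\mu^2-m^2$, and $\tau_-=\delta^2-m^2$. Equations~\eqref{eq:R3} and \eqref{eq:R4} give
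\begin{equation}
mR_4+yR_3=\lambda_0\left(S_{kP}-\frac{\delta}{m}S_{kD}\right)
\end{equation}
as an equality of coefficient vectors. If $\lambda_0=0$, the four vectors $R_i(z_0)$ span at most three dimensions. The lower bound of Sec.~\ref{sec:global} then becomes $22-3=19$, which is the minimal number in this case.

\end{document}
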